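\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\oa}{\overline a}
\newcommand{\ua}{\underline a}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}[Theorem]{Assumptions}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Non-uniqueness for a degenerate haptotaxis model of cancer invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that weak solutions of the degenerate haptotaxis model of Zhigun, Surulescu, and Uatay are not unique. In every dimension and for all values of the parameters, we construct initial data which lie in $W^{2,p}$ for all $p<\infty$ and from which a continuum of bounded finite-energy solutions emanates. In dimensions $N\ge2$, data with a continuum of global weak solutions are dense. The construction also applies to other haptotaxis systems with porous-medium diffusion.
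\end{abstract}

\section{Introduction}\label{intro}

Invading tumor cells crawl along the fibers of the extracellular matrix, climb the gradient of its density (haptotaxis), and degrade it on the way. The matrix does not move, so macroscopic models couple a parabolic equation for the cells to an ODE for the tissue. To describe a tumor with a sharp boundary, one lets the diffusivity vanish with the cell density. Such a model can serve for prediction only if the initial state determines the evolution. We show that it need not.

For haptotaxis models with nondegenerate diffusion, uniqueness is part of the well-posedness theory \cite{MP,WW}. For a model with degenerate diffusion, Zhigun, Surulescu, and Uatay \cite{ZSU} constructed global weak solutions and left their uniqueness open. The question was raised again in \cite{ZSH}. Perthame and Villa \cite{PV} have since proved existence and weak sequential stability for a related model.

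Results on neighboring problems suggest a positive answer. Scalar degenerate parabolic equations enjoy $L^1$-contraction \cite{Otto}, and uniqueness is known for some porous-medium chemotaxis systems with a diffusing signal \cite{BKK}. For strongly coupled systems one has uniqueness under special structural conditions \cite{CJ}, and weak-strong uniqueness \cite{GHJ,LM}. The closest negative results known to us are the recent examples for two-species cross-diffusion systems with drifts \cite{CJSY,EP}. They concern two moving populations and do not apply to PDE-ODE systems of haptotaxis type.

We answer the question of \cite{ZSU} in the negative, for all dimensions and all parameters. The failure is not due to the weak solution concept used there:
\begin{itemize}
\item[(i)] the initial data are of class $C^{1,\alpha}$ for all $\alpha<1$ and arbitrarily close to a homogeneous tumor-free state;
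\item[(ii)] on the time interval where we construct them, the solutions are bounded, have square integrable gradients, and satisfy the entropy balance with equality;
\item[(iii)] the tissue density stays away from zero on this interval, so only the degeneracy with respect to the cell density is involved.
\end{itemize}

The mechanism is best seen in the caricature
\begin{equation}\label{toy}
\partial_tu=\partial_x\big(u\,\partial_x(u+b)\big),\qquad \partial_tb=u.
\end{equation}
Think of $u$ as the depth of water lying on a bed of height $b$. The bed silts up at a rate equal to the depth, which corresponds to tissue degradation. A deep well therefore overflows at a time that we can prescribe. We let it drain to the left through a shallow trench and place a weir on its right. If the trench was dry beforehand, it carries off all the water. If it was already wet, it has silted up, the water backs up, and a small fraction spills over the weir. This fraction is much larger than the volume of the trench, and it wets the trench of a larger copy of the same device, whose well overflows later. An infinite chain of such devices has two consistent histories: either each trench is wet in advance, or none is.

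Producing non-uniqueness by a cascade in which each scale acts on the next larger one is an idea we take from the work of Coiculescu and Palasek \cite{CP} on the Navier--Stokes equations. Building a cascade from circuit-like components goes back at least to Tao \cite{Tao}. Our change of variables extends a substitution which is standard in haptotaxis \cite{FT}. The entropy estimate is of the type used in \cite{CPZ,ZSU}, and our test functions are those of $L^1$-contraction proofs \cite{Otto}, kept at a positive width.

Section~\ref{model} presents the models, Section~\ref{not} the notation, and Section~\ref{problem} the main result. In Section~\ref{aproxi} we reduce the system to a form close to \eqref{toy} and define the initial data together with two approximating sequences. Section~\ref{apriori} contains the estimates common to both sequences, and Section~\ref{nonuniq} shows that they lead to different solutions. Section~\ref{discuss} discusses the scope of the result. An existence lemma is proved in the Appendix.

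\section{The model}\label{model}

Let $\Omega\subset\R^N$ be a smooth bounded domain. The model of \cite{ZSU} for the cell density $c$ and the tissue density $v$ is
\begin{subequations}\label{hapto}
\begin{align}
\partial_tc&=\nabla\cdot\left(\frac{\kappa_cvc}{1+vc}\nabla c-\frac{\kappa_vc}{(1+v)^2}\nabla v\right)+\mu_cc(1-c-\eta v),\\
\partial_tv&=\mu_vv(1-v)-\lambda vc,
\end{align}
\end{subequations}
with no-flux boundary conditions, initial data $(c_0,v_0)$, and positive constants $\kappa_c,\kappa_v,\mu_c,\eta,\mu_v,\lambda$. We treat it as a member of the class
\begin{subequations}\label{gen}
\begin{align}
\partial_tc&=\nabla\cdot\left(cA(c,v)\nabla\Big(\frac{c}{E(v)}+B(v)\Big)\right)+cf(c,v),\label{genc}\\
\partial_tv&=\mu_vv(1-v)-\lambda vc.\label{genv}
\end{align}
\end{subequations}
Here $\lambda>0$, $\mu_v\ge0$, and $A,E,B,f$ are smooth for $c\ge0$, $0<v<1$, with $A>0$, $E>0$, $B'<0$. With $\kappa:=\kappa_v/\kappa_c$, system \eqref{hapto} is the case
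\[
E=e^{\kappa v/(1+v)},\qquad B'=-\frac{\kappa}{v(1+v)^2E},\qquad A=\frac{\kappa_cvE}{1+vc},\qquad f=\mu_c(1-c-\eta v).
\]
The choice $E=1$, $B=-\kappa v$, $\mu_v=0$ gives
\begin{equation}\label{other}
\partial_tc=\nabla\cdot\big(cA\,\nabla(c-\kappa v)\big)+\mu_cc(1-c-\eta v),\qquad \partial_tv=-\lambda vc,
\end{equation}
where we allow $\mu_c\ge0$. For constant $A$ this is the basic haptotaxis system with porous-medium diffusion. For $A=\kappa_cv(1-v)$ and $\eta=1$ it is the model of \cite{PV}.

We associate with \eqref{gen} the following functions of $s\in(0,1)$:
\begin{align*}
\sigma(s)&:=-B'(s)s(1-s),& m_*(s)&:=\sigma(s)A(0,s),\\
\beta_*(s)&:=-\lambda sB'(s)E(s),& \gamma_*(s)&:=\beta_*(s)+f(0,s)-\mu_vs(1-s)\big(\ln(\sigma E)\big)'(s).
\end{align*}
The first three are positive.

\section{Basic notation and functional spaces}\label{not}

We write $s_\pm:=\max\{\pm s,0\}$, and $|K|$ and $1_K$ for the measure and the indicator function of a set $K$. The $L^2$-norm is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is the duality between $(H^1)'$ and $H^1$. Subscripts $t$ and $x$ denote derivatives.

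The construction involves a large integer $J$ and the numbers $\tau_j:=2^{-j}$, $j\ge J$. Positive constants $C,C_1,C_2$ and the constants implicit in $O(\cdot)$ depend only on the coefficients of \eqref{gen}, on $\Omega$, and on the number $\bar v_0$ below. In particular, they do not depend on $J$ or $j$. We write $y\asymp z$ if $C^{-1}y\le z\le Cy$. By $o(\tau_j)$ we mean a quantity bounded in modulus by $\theta_J\tau_j$, where $\theta_J\to0$ as $J\to\infty$. All statements are meant for sufficiently large $J$.

\section{Problem setting and main result}\label{problem}

Our initial data are perturbations of a constant state $(0,\bar v_0)$.

\begin{Assumption}[Background state]\label{ass}
The number $\bar v_0\in(0,1)$ satisfies
\[
\gamma_*(\bar v_0)>0,\qquad \mu_v\,(\gamma_*/m_*)'(\bar v_0)\le0.
\]
\end{Assumption}

\begin{Remark}[No restriction on the parameters]\label{small}
For \eqref{hapto} and \eqref{other}, every sufficiently small $\bar v_0>0$ satisfies Assumptions~\ref{ass}. Indeed, for \eqref{hapto} we have
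\[
m_*(s)=\frac{\kappa_vs(1-s)}{(1+s)^2},\qquad \gamma_*(s)=\frac{\lambda\kappa}{(1+s)^2}+\mu_c(1-\eta s)+\mu_vs\,\frac{3-s}{1+s},
\]
so that $\gamma_*(0)>0$ and $(\gamma_*/m_*)'(s)\to-\infty$ as $s\to0$. For \eqref{other} we have $\mu_v=0$ and $\gamma_*(s)=\lambda\kappa s+\mu_c(1-\eta s)$.
\end{Remark}

\begin{Definition}[Bounded energy solution]\label{defsol}
A pair $(c,v)$ is a bounded energy solution of \eqref{gen} on $[0,T]$ if
\begin{enumerate}
\item $c$ is nonnegative and bounded, and $v$ takes values in a compact subset of $(0,1)$;
\item $c\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ and $v\in H^1(0,T;H^1(\Omega))$;
\item \eqref{genv} holds a.e., and for a.e. $t$ and all $\varphi\in H^1(\Omega)$
\[
\langle\partial_tc,\varphi\rangle+\int_\Omega cA\,\nabla\Big(\frac cE+B\Big)\cdot\nabla\varphi=\int_\Omega cf\varphi;
\]
\item $c(0)=c_0$ and $v(0)=v_0$.
\end{enumerate}
\end{Definition}

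Let $\bar v(t)$ solve $\bar v'=\mu_v\bar v(1-\bar v)$, $\bar v(0)=\bar v_0$.

\begin{Theorem}[Non-uniqueness]\label{main}
Let $\Omega\subset\R^N$, $N\in\N$, be a smooth bounded domain, and let Assumptions~\ref{ass} hold. There is $T>0$ such that for all $p_0\in[1,\infty)$ and $\epsilon>0$ there exist
\[
c_0,v_0\in\bigcap_{p<\infty}W^{2,p}(\Omega),\qquad \|c_0\|_{W^{2,p_0}(\Omega)}+\|v_0-\bar v_0\|_{W^{2,p_0}(\Omega)}\le\epsilon,
\]
for which \eqref{gen} has a continuum of bounded energy solutions on $[0,T]$. No two of them coincide on any interval $(0,T')$. All of them equal $(0,\bar v(t))$ outside a fixed compact subset of $\Omega$.
\end{Theorem}

\begin{Remark}[The solution class]
For a bounded energy solution of \eqref{hapto} one may test the first equation with $\ln(c+\delta)$, let $\delta\to0$, and differentiate the second equation in space. Hence the balance law for the entropy
\[
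\int_\Omega c\ln c-c+\frac{\kappa_v}{2\lambda}\frac{|\nabla v|^2}{v(1+v)^2}
\]
holds with equality. Moreover, two bounded energy solutions with the same data and the same $v$ coincide, as one sees by testing the difference of the equations with $\min\{(c_1-c_2)_+/\delta,1\}$. The non-uniqueness is thus caused by the coupling.
\end{Remark}

We now recall the setting of \cite[Section 4]{ZSU}. Call $(c_0,v_0)$ \emph{admissible} if
\[
c_0\ge0,\quad c_0\not\equiv0,\quad c_0\ln c_0\in L^1(\Omega),\qquad 0\le v_0\le1,\quad v_0\not\equiv0,1,\quad \sqrt{v_0}\in H^1(\Omega).
\]
A \emph{weak solution} of \eqref{hapto} is a pair with $c\ge0$, $0\le v\le1$ and, on finite time intervals,
\[
c\in L^2_tL^2_x,\quad \partial_tc\in L^1_t(W^{1,\infty}_x)',\quad \sqrt v\in L^\infty_tH^1_x\cap H^1_tL^2_x,\quad \ln(1+\sqrt v\,c)\in L^{4/3}_tW^{1,4/3}_x,
\]
which attains the data, satisfies the ODE a.e., and satisfies the first equation against test functions in $W^{1,\infty}(\Omega)$. In the diffusion flux, which must be integrable, $\sqrt v\,\nabla c$ is read as $(1+\sqrt v\,c)\nabla\ln(1+\sqrt v\,c)-c\nabla\sqrt v$. The main theorem of \cite{ZSU} states that each admissible pair has a global weak solution. We use it only for the following corollary.

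\begin{Corollary}[Global weak solutions]\label{cor}
Let the parameters of \eqref{hapto} be arbitrary positive numbers.
\begin{enumerate}
\item For every $N\in\N$ there are admissible data in $\bigcap_{p<\infty}W^{2,p}(\Omega)$ with a continuum of global weak solutions.
\item If $N\ge2$, the admissible data with a continuum of global weak solutions are dense among all admissible data for the distance $\|c_0-\tilde c_0\|_{L^1(\Omega)}+\|\sqrt{v_0}-\sqrt{\tilde v_0}\|_{H^1(\Omega)}$.
\end{enumerate}
\end{Corollary}

\section{Approximating problems}\label{aproxi}

\subsection*{Reformulation}
Fix a ball of radius $3r_0$ with center $\mathbf x_0$ in $\Omega$, and let $r\in[r_0,2r_0]$. All constants will be uniform in $r$. We look for solutions which depend on $t$ and $x:=|\mathbf x-\mathbf x_0|-r$. With $\bar\sigma(t):=\sigma(\bar v(t))$, define the \emph{depth}, the \emph{bed}, and the \emph{level} by
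\begin{equation}\label{change}
u:=\frac{c}{\bar\sigma E(v)},\qquad b:=\frac{B(v)-B(\bar v)}{\bar\sigma},\qquad a:=u+b.
\end{equation}
Then \eqref{gen} becomes
\begin{equation}\label{nf}
\rho\,u_t=(m\,u\,a_x)_x+gu,\qquad b_t=\beta u+q,
\end{equation}
where
\begin{gather*}
\rho=\Big(1+\frac xr\Big)^{N-1}\frac{E(v)}{E(\bar v)},\qquad m=\rho\bar\sigma A,\qquad g=\rho\Big(f-\frac{\bar\sigma_t}{\bar\sigma}-\frac{E'}{E}\big(\mu_vv(1-v)-\lambda vc\big)\Big),\\
\beta=\beta_*(v),\qquad q=-\mu_v\frac{\sigma(v)-\bar\sigma}{\bar\sigma}+\mu_v\frac{\sigma'(\bar v)}{B'(\bar v)}\,b.
\end{gather*}
We regard these as functions $\rho(t,x,b)$, $m(t,x,u,b)$, $g(t,x,u,b)$, $\beta(t,b)$, $q(t,b)$. With $\gamma:=g+\rho\beta$, the level satisfies
\begin{equation}\label{aeq}
\rho\,a_t=(m\,u\,a_x)_x+\gamma u+\rho q.
\end{equation}
At $x=u=b=0$ we have $\rho=1$, $m=m_0(t):=m_*(\bar v(t))$, and $\gamma=\gamma_0(t):=\gamma_*(\bar v(t))$. Put $\bar\beta:=\beta(0,0)$ and $\bar\gamma:=\gamma_0(0)$. Assumptions~\ref{ass} say that
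\begin{equation}\label{sign}
\bar\gamma>0,\qquad (\gamma_0/m_0)'(0)\le0.
\end{equation}
Since $v-\bar v=\bar\sigma b/B'(\bar v)+O(b^2)$, the linear part of $q$ vanishes. We can therefore fix $T_0\in(0,1]$ and $0<\epsilon_0\le\min\{1/4,r_0/2\}$ such that, for $t\le T_0$ and $|x|,u,|b|\le\epsilon_0$, all coefficients are smooth and
\[
\rho,\ m,\ \beta,\ \gamma\ge C^{-1},\qquad |q|\le Cb^2.
\]

Let $I\subset[-\epsilon_0,\epsilon_0]$ be a compact interval. A \emph{solution} of \eqref{nf} is a pair with $0\le u\le\epsilon_0$, $|b|\le\epsilon_0$,
\[
u\in L^2(0,T_0;H^1(I))\cap H^1(0,T_0;H^1(I)'),\qquad b\in H^1(0,T_0;H^1(I)),
\]
which satisfies the ODE and $\langle u_t,\rho\varphi\rangle+\int_Imua_x\varphi_x=\int_Igu\varphi$ for all $\varphi\in H^1(I)$ and a.e. $t$. In particular, $b$ is continuous, $u\in C([0,T_0];L^2(I))$, and $a(t,\cdot)$ is continuous for a.e. $t$. The next lemma is proved in the Appendix.

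\begin{Lemma}[Existence and compactness]\label{ex}
Let $S>0$ be sufficiently small, $0\le u_0\le S$, $|b_0|\le S$, and $b_0\in H^1(I)$. Then \eqref{nf} has a solution with data $(u_0,b_0)$ such that
\begin{equation}\label{bounds}
u+|b|\le CS,\qquad \sup_t\|b_x\|^2+\int_0^{T_0}\|u_x\|^2\le C\big(|I|+\|b_0'\|^2\big).
\end{equation}
Every sequence of solutions satisfying \eqref{bounds} has a subsequence along which $b$ converges uniformly and $u(t)$ converges weakly in $L^2(I)$ for each $t$. The limit is a solution satisfying \eqref{bounds}.
\end{Lemma}

From $b_t\ge-Cb^2$ and $|b_t|\le C(u+|b|)\le C(\min\{u,a_+\}+2|b|)$ we obtain, for every solution with small $b_0$,
\begin{equation}\label{ode}
b\ge b_0-Ctb_0^2,\qquad |b-b_0|\le Ct|b_0|+C\int_0^t\min\{u,a_+\}\,\mathrm ds.
\end{equation}

\subsection*{The initial data}
For $j\ge J$ let
\begin{gather*}
\ell_j:=2^{-6j(j+1)},\qquad \omega_j:=\ell_{j+1},\qquad d_j:=\tau_j^{-42}\ell_j^2,\qquad M_j:=\tau_j^{-81}\ell_j^3,\qquad D_j:=\frac{M_j}{\omega_j},\\
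h_j:=\frac{\gamma_0(\tau_j)}{m_0(\tau_j)}\,\frac{M_j\ell_j}{d_j}\Big(1-\frac34\bar\beta\tau_j\Big),\qquad k_j:=\tau_j^2h_j.
\end{gather*}
When $j$ is fixed we omit it, and we write $\ell':=\ell_{j-1}$, $d':=d_{j-1}$. Direct computation gives
\begin{equation}\label{scales}
\begin{aligned}
&\omega\asymp\tau^{12}\ell,&& h\asymp M\ell/d=\tau^3d,&& h_{j+1}\asymp\tau^{24}h,&& M_{j+1}\asymp\tau^{36}M,\\
&\ell d=\tau^{39}M,\quad&& \ell'd'\asymp\tau^3M,&& M\omega\asymp\tau^5k^2,\quad&& M\ell'/d'\asymp\tau^{10}k.
\end{aligned}
\end{equation}
Moreover, $d\le d'\le\tau^2D$, and $\ell$ and $D$ are smaller than any fixed power of $\tau$.

Let $I:=[-4\ell_J,4\ell_J]$ and $S:=2D_J$. We set $b_0(0):=0$, $b_0(\pm2\ell_J):=S$, and $b_0:=0$ for $|x|\ge3\ell_J$. For each $j\ge J$ we prescribe the following values, listed from left to right:
\[
\begin{array}{l|l|c}
\text{name}&\text{location}&b_0\\\hline
\text{wall}&w_j:=-(2+\tau_j^4)\omega_j&h_j\\
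\text{pit}&P_j:=[-2\omega_j,-\omega_j]&-D_j\\
\text{trench}&G_j:=[\omega_j+\omega_{j+1},\ \ell_j-2\omega_j]&-d_j\\
\text{sill}&\xi_j:=\ell_j-\omega_j&h_j/2\\
\text{well}&W_j:=[\xi_j+\tau_j^4\omega_j,\ \ell_j-\tau_j^4\omega_j]&-D_j\\
\text{weir}&\ell_j&h_j
\end{array}
\]
We call this arrangement \emph{stage} $j$. All stages $i>j$ lie between $P_j$ and $G_j$. In each remaining gap we interpolate by an affine copy of a fixed smooth monotone step which is constant near its ends. The basins of the well and of the trench are
\[
U_j:=[\xi_j,\ell_j]\supset W_j,\qquad V_j:=[\omega_j,\xi_j]\supset G_j.
\]
Let $\zeta_j$ be a cut-off function supported in $W_j$, built from the same step, which equals $1$ except on two end pieces of length $\tau_j^4\omega_j$. We put
\[
u_0:=\sum_{j\ge J}u_{0j},\qquad u_{0j}:=(1-\bar\gamma\tau_j)D_j\zeta_j.
\]
The transitions can be grouped by stages so that those of stage $j$ have height at most $CD_j$, have length at least $\omega_{j+1}\asymp\tau_j^{24}\ell_j$, and lie in $[-3\ell_j,3\ell_j]$. On them, the first and second derivatives are bounded by $C\tau_j^{-117}\ell_j$ and $C\tau_j^{-141}$, respectively. Hence $u_0,b_0\in C^1$, and
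\begin{equation}\label{w2p}
\|u_0\|_{W^{2,p}(\R)}+\|b_0\|_{W^{2,p}(\R)}\to0\quad\text{as }J\to\infty,\quad\text{for every }p<\infty.
\end{equation}

The following heuristic explains the choice of $h_j$. The well starts to overflow at time $\tau$ and then delivers the flux $\gamma_0M(1-\bar\beta t)$. If the trench has been wet since time $t_w$, its resistance is $\frac{\ell}{m_0d}(1+\bar\beta(t-t_w))$. The level needed to drive the flux through the trench is thus $\frac{\gamma_0M\ell}{m_0d}(1-\bar\beta t_w)$. This lies below the weir if $t_w=\tau_j$, and above it if $t_w=\tau_{j+1}=\tau_j/2$.

\subsection*{Approximating initial data}
For $n>J$ we keep $b_0$ and replace $u_0$ by one of
\begin{equation}\label{appr}
u_0^{n,-}:=\sum_{j=J}^nu_{0j},\qquad u_0^{n,+}:=u_0^{n,-}+d_n1_{G_n}.
\end{equation}
Both sequences converge uniformly to $u_0$, and both are bounded above by $(b_0)_-$.

\section{A priori estimates}\label{apriori}

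In this section $(u,b)$ is any solution satisfying \eqref{bounds} with data $(u_0^{n,\pm},b_0)$. No constant depends on $n$.

\subsection*{Comparison with a prescribed level}
For $\delta\in(0,1/2]$ let
\[
\psi(s):=\min\{s_+/\delta,1\},\qquad \Psi(s):=\int_0^s\psi.
\]
Note that $s\psi(s)\le2\Psi(s)$. The total time derivative $\dot\rho$ of $\rho(t,x,b(t,x))$ satisfies $|\dot\rho|\le C$, and $\rho\in L^\infty(0,T_0;H^1(I))$. Mollification in time therefore gives the chain rule
\begin{equation}\label{chain}
\ddt\int_I\rho\,\Phi(z)=\langle z_t,\rho\,\Phi'(z)\rangle+\int_I\dot\rho\,\Phi(z)
\end{equation}
whenever $z\in L^2(0,T_0;H^1(I))\cap H^1(0,T_0;H^1(I)')$ and $\Phi'$ is Lipschitz.

\begin{Lemma}[Level inequalities]\label{level}
On any compact time interval the following holds, with $C$ independent of $\delta$, $\oa$, and $\ua$.

(i) Let $\oa(t,x)$ be Lipschitz except for jumps across finitely many lines $x=\xi$, on which $b>\oa(t,\xi\pm)+\delta$. Put
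\[
e:=\Psi(a-\oa)-\Psi(b-\oa),\qquad \Theta:=\psi(a-\oa),\qquad \Theta^b:=\psi(b-\oa).
\]
Then $(u-(\oa+\delta-b)_+)_+\le e\le(u-(\oa-b)_+)_+$, and
\begin{equation}\label{up}
\ddt\int_I\rho e+\delta\int_Imu\Theta_x^2\le C\int_Ie-\int_Imu\,\oa_x\Theta_x+\int_I\big[\gamma(\oa-b)_++\rho q-\rho\,\oa_t\big](\Theta-\Theta^b).
\end{equation}
Here $0\le\Theta-\Theta^b\le\min\{\Theta,u/\delta\}$, and $\Theta=\Theta^b$ wherever $b\ge\oa+\delta$.

(ii) Let $\ua(t,x)$ be Lipschitz for $x$ in a compact interval $K$ inside $I$, with $b>\ua$ at both ends of $K$. Put $\Theta:=\psi(\ua-a)$. Then
\begin{equation}\label{low}
\ddt\int_K\rho\Psi(\ua-a)+\delta\int_Kmu\Theta_x^2\le C\int_K\Psi(\ua-a)+\int_Kmu\,\ua_x\Theta_x+\int_K\big[\rho\,\ua_t-\gamma u-\rho q\big]\Theta.
\end{equation}
\end{Lemma}

\begin{proof}
(i) Near a jump we have $\Theta=\Theta^b=1$ and $e=u$. Since $b$ is continuous, we may interpolate $\oa$ linearly there without changing any term. So let $\oa$ be Lipschitz. Put $z:=a-\oa$ and $y:=b-\oa$, so that $z-y=u$ and $e=\int_y^z\psi$. The pointwise assertions follow at once. By \eqref{chain} and \eqref{nf},
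\[
\ddt\int_I\rho e+\int_Imua_x\Theta_x=\int_I\dot\rho e+\int_I\big(gu\Theta+\rho\beta u(\Theta-\Theta^b)\big)+\int_I\rho(q-\oa_t)(\Theta-\Theta^b).
\]
On the left, $a_x\Theta_x=\delta\Theta_x^2+\oa_x\Theta_x$. Consider the second integrand on the right. Where $y\ge0$, the concavity of $\psi$ on $[0,\infty)$ gives $u\Theta\le2e$, so the integrand is at most $Ce$. Where $y<0$, we have $\Theta^b=0$, and the integrand equals
\[
\gamma u\Theta=\gamma z\psi(z)+\gamma(\oa-b)\Theta\le Ce+\gamma(\oa-b)_+(\Theta-\Theta^b).
\]

(ii) Extend $\ua$ to a Lipschitz function on $I$ which is smaller than $b$ outside $K$. Then apply \eqref{chain} to $z=\ua-a$ and use \eqref{aeq}.
\end{proof}

We often take $\oa=-1$ on a part of $I$. On that part $e=u$, and the last two integrands in \eqref{up} vanish.

\begin{Lemma}[Confinement]\label{conf}
There is $T\in(0,T_0]$, independent of $J$, such that for $t\le T$
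\[
u\le|b|+CSt,\qquad u=0\ \text{ for }|x|>2\ell_J,\qquad b=0\ \text{ for }|x|\ge3\ell_J.
\]
\end{Lemma}

\begin{proof}
Use \eqref{up} with $\delta\le S/4$, $\oa:=C_1St$ on $[-2\ell_J,2\ell_J]$, and $\oa:=-1$ elsewhere. Let $T:=\min\{T_0,1/(4C_1)\}$, so that $\oa\le S/4$. The jump condition holds by \eqref{ode}. By \eqref{bounds}, the bracket in \eqref{up} is nonpositive on $[-2\ell_J,2\ell_J]$ if $C_1$ is large. Since $e(0)=0$, Gronwall's lemma gives $e\equiv0$. Let $\delta\to0$ to obtain the assertions on $u$. The one on $b$ then follows from \eqref{ode}.
\end{proof}

\subsection*{Estimates for one stage}
We may assume $\tau_J\le T$. Define
\[
t_j^-:=\tau_j-\tau_j^{3/2},\qquad t_j^+:=\tau_j+\tau_j^{3/2},\qquad t_j^*:=\tau_j+2\tau_j^{3/2}.
\]
For the rest of this section we fix $j$ with $J<j\le n$ and consider times $0\le t\le t_{j-1}^-$. Note that $t^*<t_{j-1}^-<2\tau$.

We first show that no well overflows too early. Let
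\begin{gather*}
L_i(t):=\bar\gamma D_i\min\big\{0,(1+\tau_i^{2/3})t-\tau_i\big\},\qquad \bar u:=\sum_{i=J}^j(L_i-b)_+1_{U_i},\\
X(t):=\int_I(u-\bar u)_+,\qquad \Sigma(t):=\int_0^t\int_{\{a>0\}}u.
\end{gather*}
By \eqref{scales}, $X(0)\le\sum_{i>j}M_i+\ell_nd_n\le C\tau^{36}M$.

\begin{Lemma}[Mass outside the wells]\label{mass}
We have
\[
X(t)\le CX(0)+CM(t-t^-)_+,\qquad \Sigma(t)\le C\tau^{1/2}M,\qquad \Sigma(t^*)\le C\tau^{3/2}M,\qquad \int_Pa<0.
\]
\end{Lemma}

\begin{proof}
Use \eqref{up} with $\delta\le k$, $\oa:=L_i$ on $U_i$ for $J\le i\le j$, and $\oa:=-1$ elsewhere. The jumps are located at sills and weirs, so the jump condition holds by \eqref{ode}. For $t\le t_i^-$ we have
\begin{equation}\label{margin}
L_i(t)\le-\tfrac12\bar\gamma\tau_i^{3/2}D_i,\qquad L_i'(t)=\bar\gamma D_i(1+\tau_i^{2/3}).
\end{equation}
On $U_i\cap\{b<L_i+\delta\}$, \eqref{ode} gives $|b|\le(1+CD_i)D_i$. For $t\le t_i^-$, Lemma~\ref{conf} then gives $\gamma\le\bar\gamma+C\tau_i$ and $\rho\ge1-C\tau_i$ on this set. Hence
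\begin{equation}\label{good}
\big[\gamma(L_i-b)_++\rho q-\rho L_i'\big](\Theta-\Theta^b)\le0\quad\text{on }U_i\text{ for }t\le t_i^-.
\end{equation}
This covers all $i<j$. For $i=j$ and $t>t^-$, the left-hand side is at most $CD$, and $D|U|=M$. Gronwall's lemma and $\delta\to0$ give the bound for $X$.

Let $t\le t_i^-$. At a point of $U_i$ where $a>0$ and $\bar u>0$, we have $\bar u\le2D_i$ and $u-\bar u=a-L_i\ge|L_i|$. By \eqref{margin}, $u\le C\tau^{-3/2}(u-\bar u)$ there. For $t>t^-$ we use $\int_U\bar u\le2M$ on $U=U_j$ instead. Thus
\[
\int_{\{a>0\}}u\le C\tau^{-3/2}X(t)+2M1_{\{t>t^-\}},
\]
and integration gives both bounds for $\Sigma$. Finally, $\int_Pu\le X\le C\tau M$ and $\int_Pb_0=-M$. So \eqref{ode} gives $\int_Pa\le-M+C\tau M<0$.
\end{proof}

Next we show that silting creates no new obstacles. Let
\[
K_1:=[-2\omega,\min G],\qquad K_2:=[-2\omega,\max W],\qquad K_3:=[-2\omega,\min G_{j-1}].
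\]
Each of these intervals contains $P$ and satisfies $|K_i\setminus G|\le C\omega$. The maxima of $b_0$ on them are $h_{j+1}$, $h/2$, and $h$, respectively.

\begin{Lemma}[The bed]\label{bed}
We have
\begin{equation}\label{bed1}
b\le k\ \text{ on }K_1,\qquad b\le\tfrac23h\ \text{ on }K_2,\qquad \int_0^t\sup_{K_2}a_+\,\mathrm ds\le h,
\end{equation}
and $b\le(1+\tau^{5/4})h$ on $K_3$ for $t\le t^*$. Moreover,
\begin{equation}\label{bed2}
b=-d(1+O(\tau))\ \text{ on }G,\qquad b=-D(1+O(\tau))\ \text{ on }W,\qquad \int_0^t\sup_G|b_t|\,\mathrm ds\le C\tau d.
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $H\in[k,2h]$ and $\delta\in[k,1/2]$. Use \eqref{up} with $\oa\equiv H+\delta$, for which $e(0)=0$. The last integrand vanishes unless $a>\oa$ and $b<H+2\delta$. At such points $(\oa-b)_+\le u$. If in addition $b\le0$, then $|q|\le C|b|\le Cu$. If $b>0$, then $|q|\le C(H+2\delta)^2\le C\delta$ because $h^2\le k$, and we use $\Theta-\Theta^b\le u/\delta$. The integrand is thus at most $Cu1_{\{a>0\}}$, and
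\begin{equation}\label{band}
\int_0^t\int_Iu\,\Theta_x^2\le C\,\Sigma(t)/\delta.
\end{equation}

\emph{Step 2.} Suppose that during $[0,t]$ we have $b\le-d/2$ on $G$ and $b\le H$ on $K_i$. For a.e. time, $\Theta$ vanishes somewhere in $P$ by Lemma~\ref{mass}. If $\sup_{K_i}a>H+2\delta$ at such a time, then $\int_{K_i}|\Theta_x|\ge1$. On $K_i\cap\{0<\Theta<1\}$ we have $u\ge\delta$, and on $G\cap\{0<\Theta<1\}$ we have $u\ge\delta+d/2$. By the Cauchy--Schwarz inequality and \eqref{band},
\[
\Big|\Big\{s\le t:\ \sup_{K_i}a(s)>H+2\delta\Big\}\Big|\le\frac{C\,\Sigma(t)}{\delta}\Big(\frac\omega\delta+\frac{\ell}{d+\delta}\Big),
\]
where the last summand is absent for $i=1$. We integrate over $\delta\in[k,1/2]$ and bound the measure by $2\tau$ for $\delta<k$. Since $\ln(1+d/k)\le Cj$, \eqref{scales} yields
\begin{equation}\label{overshoot}
\mathcal I_i:=\int_0^t\Big(\sup_{K_i}a-H\Big)_+\mathrm ds\le
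\begin{cases}C\tau k,&i=1,\\ C\tau k+Cjh\,\Sigma(t)/M,&i=2,3.\end{cases}
\end{equation}
Let $H_0:=\max_{K_i}b_0$. At points of $K_i$ with $b\ge H_0$ we have $u\le H-H_0+(a-H)_+$ and $q\le Ck$. Therefore
\begin{equation}\label{improve}
b\le H_0+C\tau(H-H_0)+C\mathcal I_i+C\tau k\quad\text{on }K_i.
\end{equation}

\emph{Step 3.} Consider the largest time interval on which $b\le k$ on $K_1$, $b\le\frac23h$ on $K_2$, and $b\le-d/2$ on $G$. On this interval, \eqref{overshoot}, \eqref{improve}, and Lemma~\ref{mass} give
\[
b\le h_{j+1}+C\tau k\ \text{ on }K_1,\qquad b\le\tfrac12h+Cj\tau^{1/2}h\ \text{ on }K_2,\qquad \int_0^t\sup_{K_2}a_+\le Cj\tau^{1/2}h.
\]
The last bound, \eqref{ode}, and $|b_t|\le C(a_++|b|)$ imply \eqref{bed2}. All three assumed inequalities are strictly improved. By continuity of $b$, they hold up to $t_{j-1}^-$.

On $K_3$ we argue in the same way, with $H=(1+\tau^{5/4})h$ and $t\le t^*$. In this case \eqref{improve} gives $b\le(1+Cj\tau^{3/2})h<H$.
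\end{proof}

By \eqref{bed2}, Lemma~\ref{conf}, and the fact that $S\to0$ as $J\to\infty$,
\begin{equation}\label{coef}
\gamma=\gamma_0(t)+o(\tau),\qquad \rho=1+o(\tau),\qquad \beta=\bar\beta+O(\tau)\qquad\text{on }G\cup W.
\end{equation}
We can now show that the well fills up on time.

\begin{Lemma}[The well]\label{well}
We have $\int_W|b|=M(1-\bar\beta t+O(\tau^2))$. For $t\ge t^+$ we also have $\int_Ua_-\le C\tau^4M$.
\end{Lemma}

\begin{proof}
Use \eqref{low} on $U$ with $\ua(t):=\bar\gamma D\min\{0,(1-\tau^{2/3})t-\tau\}$. On $W$ we have $u\ge(1-C\tau)D-(\ua-a)$ by \eqref{bed2}. By \eqref{coef}, the last integrand in \eqref{low} is therefore at most $C(\ua-a)\Theta\le C\Psi(\ua-a)$ on $W$. On $U\setminus W$, which has measure $2\tau^4\omega$, it is at most $CD$. Initially, $\int_U(\ua-a)_+\le C\tau^4M$. Gronwall's lemma and $\delta\to0$ give
\[
\int_U(\ua-a)_+\le C\tau^4M.
\]
Since $\ua=0$ for $t\ge t^+$, the second assertion follows. We also obtain
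\[
\int_W(\ua-b)-C\tau^4M\le\int_Wu\le\int_W|b|+X,
\]
so that $\int_Wu=M(1+O(\tau))$. Integrating $b_t=\beta u+q$ over $(0,t)\times W$ gives the first assertion.
\end{proof}

\subsection*{Estimates for an auxiliary function}
For a Lipschitz function $F(t)$ with $F\asymp M$ and $|F'|\le CM$, define
\[
\Lambda_F(t,x):=\frac{F(t)}{m_0(t)}\int_{G\cap(-\infty,x)}\frac{\mathrm dy}{|b(t,y)|},\qquad R(t):=\int_G\frac{\mathrm dy}{|b(t,y)|}.
\]
This is approximately the level which drives the flux $F$ through the trench. It vanishes to the left of $G$ and equals $FR/m_0$ to the right of $G$. It is Lipschitz, and by \eqref{bed2}
\begin{equation}\label{lam}
R=\frac\ell d(1+O(\tau)),\qquad 0\le\Lambda_F\le Ch,\qquad \int_0^t\sup_x|\partial_t\Lambda_F|\,\mathrm ds\le C\tau h.
\end{equation}

Let $\Theta\in H^1(I)$ and $\mathcal D:=k\int_Imu\Theta_x^2$. If $u\ge\nu$ a.e. on $K\cap\{\Theta_x\ne0\}$ for some set $K$, Young's inequality gives
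\begin{equation}\label{young}
\alpha\int_K|\Theta_x|\le\frac14\mathcal D+\frac{C\alpha^2|K|}{k\nu}\qquad(\alpha>0).
\end{equation}
Suppose that $\Theta_x=0$ a.e. on $G\cap\{|a-\Lambda_F|>3k\}$. On the rest of $G$ we have $u=|b|+O(h)$, and hence $mu\,\partial_x\Lambda_F=F(1+O(\tau^3))$. Apply \eqref{young} with $K=G$, $\alpha=C\tau^3M$, and $\nu=d/2$. This gives
\begin{equation}\label{ohm}
\left|\int_Gmu\,\partial_x\Lambda_F\,\Theta_x-F\big(\Theta(\max G)-\Theta(\min G)\big)\right|\le\frac14\mathcal D+C\tau^4M.
\end{equation}

\section{Non-uniqueness for the original problem}\label{nonuniq}

We say that stage $j$ is \emph{dry} if
\[
\int_{G_j}u\le\tau_j\ell_jd_j\quad\text{for }0\le t\le t_j^-,
\]
and that it is \emph{wet} if
\[
\int_{V_j}a_-\le\tau_j\ell_jd_j\quad\text{for }t_{j+1}^*\le t\le t_j^*.
\]
We show that each property passes from stage $j$ to stage $j-1$.

\subsection*{The dry cascade}

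\begin{Lemma}\label{dry}
For the data $u_0^{n,-}$, all stages $j$ with $J<j\le n$ are dry.
\end{Lemma}

\begin{proof}
For $j=n$ we have $X(0)=0$, so stage $n$ is dry by Lemma~\ref{mass}. Suppose that stage $j$ is dry. For $t\le t^-$, Lemma~\ref{mass} gives $\int_{G_{j-1}}u\le X\le C\tau^{36}M$, which is sufficient. From now on let $t^-\le t\le t_{j-1}^-$.

\emph{Step 1: the level needed to drain the well lies below the weir.} We integrate $b_t=\beta u+q$ over $(0,t)\times G$. Before $t^-$ we use that the stage is dry. After $t^-$ we use $u\le|b|+a_+$ and Lemma~\ref{bed}. The result is
\[
\int_G(b+d)\le\ell d\big(\bar\beta(t-\tau)+o(\tau)\big).
\]
Since $|b|^{-1}=d^{-1}+d^{-2}(b+d)+O(\tau^2/d)$ on $G$, it follows that
\[
R(t)\le\frac\ell d\big(1+\bar\beta(t-\tau)+o(\tau)\big).
\]
Let
\[
F(t):=\gamma_0(t)M\big(1-\bar\beta t+\tfrac18\bar\beta\tau\big).
\]
By \eqref{sign}, $(\gamma_0/m_0)(t)\le(\gamma_0/m_0)(\tau)+o(\tau)$. Together with \eqref{lam} and the definition of $h$, this gives
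\begin{equation}\label{below}
(1-C\tau)h\le\frac{FR}{m_0}\le\frac{\gamma_0(\tau)}{m_0(\tau)}\frac{M\ell}{d}\Big(1-\frac78\bar\beta\tau+o(\tau)\Big)\le\Big(1-\frac19\bar\beta\tau\Big)h.
\end{equation}

\emph{Step 2: the source terms.} We use \eqref{up} with $\delta=k$ and
\[
\oa:=2k+\Lambda_F\ \text{ on }[w,\ell],\qquad \oa:=L_i\ \text{ on }U_i\quad(J\le i<j),\qquad \oa:=-1\ \text{ elsewhere}.
\]
The jump condition holds at $w$ and $\ell$ by \eqref{below} and \eqref{ode}. By \eqref{good}, the sets $U_i$, $i<j$, contribute nonpositive terms.

On $[w,\ell]$, the last integrand in \eqref{up} vanishes unless $b<2h$. There, \eqref{ode} gives
\[
\gamma(\oa-b)_++\rho|q|\le C\big(h+(b_0)_-\big).
\]
The integral of the right-hand side over $K_1$ is at most $CM$. Its integral over $[w,\ell]\setminus(K_1\cup W)$ is at most $C(\ell d+\tau^4\omega D)\le C\tau^4M$. On $W$ we use the sharper bound provided by \eqref{coef} and Lemma~\ref{well}:
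\[
\int_W\big(\gamma(\oa-b)_++\rho|q|\big)\le\gamma_0(t)M\big(1-\bar\beta t+o(\tau)\big)\le F.
\]
Let $Y:=\int_I\rho e$. With \eqref{ohm} we arrive at
\begin{equation}\label{Y}
Y'+\frac34\mathcal D\le CY+F\Big(\sup_W\Theta-\Theta(\max G)\Big)+CM\sup_{K_1}\Theta+C\tau^4M+C\ell\sup_x|\partial_t\Lambda_F|.
\end{equation}

\emph{Step 3: absorption.} Let $K:=K_1\cup[\max G,\max W]$, so that $|K|\le C\omega$. By \eqref{bed1} and \eqref{below}, $u\ge\oa-b\ge k$ on $K\cap\{\Theta>0\}$. By Lemma~\ref{mass}, $\Theta$ has a zero in $P\subset K_1$. The two terms containing $\Theta$ in \eqref{Y} are therefore bounded by
\[
CM\int_K|\Theta_x|\le\frac14\mathcal D+\frac{CM^2\omega}{k^2}\le\frac14\mathcal D+C\tau^5M.
\]
We have $e\le(u-\bar u)_+$, so $Y(t^-)\le CX(t^-)\le C\tau^{36}M$. Gronwall's lemma and \eqref{lam} now give $Y\le C\tau^5M$. Since $e=u$ on $G_{j-1}$, we conclude from \eqref{scales} that
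\[
\int_{G_{j-1}}u\le C\tau^5M\le C\tau^2\ell'd'\le\tau_{j-1}\ell'd'.\qedhere
\]
\end{proof}

\subsection*{The wet cascade}

\begin{Lemma}\label{wet}
For the data $u_0^{n,+}$, all stages $j$ with $J<j\le n$ are wet.
\end{Lemma}

\begin{proof}
\emph{Step 1: a full trench stays full.} Use \eqref{low} on $V_j$ with $\ua=0$. Where $a<0$ we have $u=|b|-a_-$, and so
\[
-\gamma u-\rho q\le\gamma a_--\gamma|b|+Cb^2\le Ca_-.
\]
Gronwall's lemma and $\delta\to0$ give $\int_{V_j}a_-(t)\le C\int_{V_j}a_-(s)$ for $s\le t\le T$. If $a(s)\ge0$ on $G_j$, the right-hand side is at most $Cd_j\omega_j\le\tau_j\ell_jd_j$, because $a\ge b\ge-2d_j$ on $V_j$.

Hence stage $j$ is wet as soon as $a\ge0$ on $G_j$ at a single time $s\le t_{j+1}^*$. For $j=n$ this holds with $s=0$. Now suppose that stage $j$ is wet, where $J+1<j\le n$. We must find a time in $[t^+,t^*]$ at which $a\ge0$ on $G_{j-1}$. Let $t^+\le t\le t^*$, so that $t=\tau+o(\tau)$.

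\emph{Step 2: the level needed to drain the well lies above the weir.} From time $t_{j+1}^*=\tau/2+o(\tau)$ on, we have
\[
\int_Gu\ge\int_G|b|-\int_Ga_-\ge(1-C\tau)\ell d.
\]
Integrating $b_t=\beta u+q$ gives $\int_G|b(t)|\le\ell d\,(1-\frac12\bar\beta\tau+o(\tau))$. By the Cauchy--Schwarz inequality,
\[
R(t)\ge\frac{|G|^2}{\int_G|b|}\ge\frac\ell d\Big(1+\frac12\bar\beta\tau+o(\tau)\Big).
\]
Let $F:=\gamma_0(\tau)M(1-\frac98\bar\beta\tau)$. Then
\begin{equation}\label{above}
2h\ge\frac{FR}{m_0}\ge\frac{\gamma_0(\tau)}{m_0(\tau)}\frac{M\ell}{d}\Big(1-\frac58\bar\beta\tau+o(\tau)\Big)\ge\Big(1+\frac19\bar\beta\tau\Big)h.
\end{equation}
The well delivers more than $F$. Indeed, \eqref{coef} and Lemma~\ref{well} give
\begin{equation}\label{surplus}
\int_W\gamma u\ge\gamma_0(\tau)M\big(1-\bar\beta\tau+o(\tau)\big)\ge F+\frac{\tau M}{C_2}.
\end{equation}

\emph{Step 3: the surplus fills the next trench.} We use \eqref{low} with $\delta=k$ and $\ua:=\Lambda_F$ on $K:=[\omega,\xi_{j-1}]=V\cup U\cup V_{j-1}$, and we extend $\Theta$ by zero. At the left end $\ua=0<b$, and at the right end $\ua\le2h<b$. Let
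\[
Z:=\int_K\rho\Psi(\ua-a),\qquad K^*:=[\max G,\max G_{j-1}].
\]
Where $\Theta>0$ we have $-2D\le b\le2h$, so $\int_K\rho|q|\Theta\le CD^2\ell'\le\tau^4M$. Outside $W$ we drop the nonpositive term $-\gamma u\Theta$. By \eqref{ohm} and \eqref{surplus},
\[
Z'+\frac34\mathcal D\le CZ+F\,\Theta(\max G)-\Big(F+\frac{\tau M}{C_2}\Big)\inf_W\Theta+C\tau^4M+C\ell'\sup_x|\partial_t\Lambda_F|.
\]
The two terms containing $\Theta$ add up to at most
\[
-\frac{\tau M}{C_2}\sup_{K^*}\Theta+CM\int_{K^*}|\Theta_x|.
\]
On $\{0<\Theta<1\}$ we have $a>\ua-k$. On the part of this set in $K^*\setminus G_{j-1}\subset K_3$, an interval of length $3\omega$, \eqref{above} and Lemma~\ref{bed} give $u\ge k$. On the part in $G_{j-1}$ we have $u\ge d'/2$, by \eqref{bed2} for stage $j-1$. So \eqref{young} and \eqref{scales} yield
\[
CM\int_{K^*}|\Theta_x|\le\frac12\mathcal D+CM^2\Big(\frac{\omega}{k^2}+\frac{\ell'}{kd'}\Big)\le\frac12\mathcal D+C\tau^5M.
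\]
Finally, by Lemma~\ref{well} and $a\ge b$,
\[
Z(t^+)\le C\big(h\ell'+\ell d+\tau^4M+\ell'd'\big)\le C\tau^3M.
\]
We integrate, using \eqref{lam} and $Z\ge0$, and obtain
\[
\int_{t^+}^{t^*}\sup_{K^*}\Theta\,\mathrm dt\le C\tau^2<\tau^{3/2}=t^*-t^+.
\]
Hence $\sup_{K^*}\Theta<1$ at some time in $[t^+,t^*]$. At that time $a>\ua-k>0$ on $G_{j-1}$, as required.
\end{proof}

\subsection*{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $n>J$ and each sign, take a solution with data $(u_0^{n,\pm},b_0)$ from Lemma~\ref{ex}. Along subsequences, these converge to solutions $(u^\pm,b^\pm)$ which satisfy \eqref{bounds} and the conclusions of Lemma~\ref{conf}. Both have the initial data $(u_0,b_0)$.

We have $t_{j+1}^*\le\frac34\tau_j\le t_j^-$. Lemmas~\ref{dry} and \ref{wet}, together with \eqref{bed2} and the weak convergence of $u$ at each time, give
\begin{equation}\label{differ}
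\int_{G_j}u^-\big(\tfrac34\tau_j\big)\le\tau_j\ell_jd_j,\qquad \int_{G_j}u^+\big(\tfrac34\tau_j\big)\ge(1-C\tau_j)\ell_jd_j\qquad\text{for all }j>J.
\end{equation}
Thus $u^-$ and $u^+$ differ at arbitrarily small times.

Invert \eqref{change} and extend by $(0,\bar v(t))$ outside the shell $\{|x|\le4\ell_J\}$. This gives two bounded energy solutions $(c^\pm,v^\pm)$ of \eqref{gen} on $[0,T]$ with the same data. Indeed, their fluxes are radial and supported in the shell, so the weak formulation for a general test function reduces to that for its spherical mean. By \eqref{bounds},
\[
\sup_t\|\nabla v^\pm\|^2+\int_0^T\|\nabla c^\pm\|^2\le C\ell_J.
\]

Now carry out the construction for each of the radii $r_i:=(1+2^{-i})r_0$, $i\in\N$. The time $T$ is the same for all $i$. By \eqref{w2p}, we can choose $J=J_i$ so large that the shells are pairwise disjoint and the $i$-th perturbation of $(0,\bar v_0)$ has norm at most $2^{-i}\epsilon$ in both $W^{2,p_0}(\Omega)$ and $W^{2,i}(\Omega)$. Let $(c_0,v_0)$ be $(0,\bar v_0)$ plus the sum of these perturbations. These data have the asserted regularity and size.

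Given a sequence in $\{-,+\}^{\N}$, use in the $i$-th shell the solution with the $i$-th sign. The supports are disjoint and the energy bounds are summable, so the result is a bounded energy solution with data $(c_0,v_0)$. By \eqref{differ}, different sequences give solutions which differ at arbitrarily small times.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
1. By Remark~\ref{small}, Theorem~\ref{main} applies to \eqref{hapto}. By the chain rule, its solutions are weak solutions on $[0,T]$. Their values at time $T$ are admissible. In particular, $c(T)\not\equiv0$ because $\ddt\int_\Omega c\ge-C\int_\Omega c$. We continue each of them beyond $T$ by the existence theorem of \cite{ZSU}.

2. Let $(c_0,v_0)$ be admissible. Points have zero $H^1$-capacity for $N\ge2$. So there is a smooth $\zeta$ with $0\le\zeta\le1$ which vanishes on a ball $O\Subset\Omega$ and for which $1-\zeta$ has arbitrarily small support and $H^1$-norm. The pair $(\zeta c_0,\zeta^2v_0)$ is admissible and arbitrarily close to $(c_0,v_0)$. Let $(\hat c,\hat v)$ be a weak solution with these data. The ODE gives $\hat v=0$ on $O$. The flux then vanishes on $O$, so $\partial_t\hat c\le\mu_c\hat c$ there, and $\hat c=0$ on $O$ as well.

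Apply Theorem~\ref{main} in a ball $O'\Subset O$. Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ on $O'$. Extend each of the resulting solutions to $\Omega\setminus O'$ by $c=0$ and by the solution $v$ of the logistic equation with initial value $\bar v_0\chi^2$. The function $\sqrt v$ is smooth there. The extended pair is supported in $O$, so its sum with $(\hat c,\hat v)$ is a weak solution on $[0,T]$.

All these sums have the same initial data, which are arbitrarily close to $(\zeta c_0,\zeta^2v_0)$ if $\bar v_0$ and $\epsilon$ are small. Each sum takes an admissible value at a.e. time in $(0,T)$. We continue it from such a time as in part 1.
\end{proof}

\section{Discussion}\label{discuss}

Theorem~\ref{main} shows that uniqueness for \eqref{hapto} cannot be restored by asking for boundedness, square integrable gradients, the entropy balance, or a positive lower bound on the tissue density. Nor does strong logistic damping or weak haptotaxis help. The same holds for the models \eqref{other}, including the one of \cite{PV}.

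The proof also exhibits the underlying instability. The data $u_0^{n,-}$ and $u_0^{n,+}$ differ by a thin layer of cells whose height tends to zero. Yet at the fixed time $\frac34\tau_{J+1}$, the corresponding solutions differ by an amount independent of $n$. A few cells degrade the tissue in a passage and thereby divert a far larger population which arrives later. The degeneracy of the diffusion is what allows the passage to remain almost free of cells in the other solution.

Some questions are not settled here. Our data have unbounded second derivatives, and we do not know whether solutions with $C^{1,1}$ or smoother data are unique when $c_0$ has zeros. We claim boundedness of our solutions only on $[0,T]$. Finally, the go-or-grow system of \cite{ZSH} is not of the form \eqref{gen}, and our result does not cover it.

\appendix
\section{Proof of Lemma~\ref{ex}}

\emph{Step 1: a nondegenerate problem.} Let $[s]:=\min\{s_+,\epsilon_0\}$. In all coefficients we replace $u$ by $[u]$ and $b$ by its truncation to $[-\epsilon_0,\epsilon_0]$. For $\delta\in(0,1)$ consider
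\begin{equation}\label{reg}
\rho\,a_t=\big(m([u]+\delta)a_x\big)_x+\gamma[u]+\rho q,\qquad b_t=\beta[u]+q,\qquad u=a-b,
\end{equation}
with no-flux conditions and data $a(0)=u_0+b_0$, $b(0)=b_0$.

Let $\tilde a$ lie in a closed ball of $L^2(0,T_0;H^1(I))$. Solve the ODE with $u=\tilde a-b$. Its solution is bounded in $L^\infty(0,T_0;H^1(I))$ and satisfies $|b_t|\le C$. Insert $b$ and $[\tilde a-b]$ into the first equation, which then becomes linear in $a$. After replacing the test function $\varphi$ by $\varphi/\rho$, its bilinear form is
\[
\int_Im\big([\tilde a-b]+\delta\big)a_x(\varphi/\rho)_x.
\]
This form is bounded on $H^1(I)$. It satisfies G\aa rding's inequality because $\|\varphi\|_\infty^2\le C(I)\|\varphi\|\,\|\varphi\|_{H^1}$. Hence the linear problem has a unique solution $a\in L^2(0,T_0;H^1(I))\cap H^1(0,T_0;H^1(I)')$.

Testing with $a$ and using \eqref{chain} bounds $a$ in $L^2(0,T_0;H^1(I))$ independently of $\tilde a$. So $\tilde a\mapsto a$ maps a large ball into itself. In the topology of $L^2((0,T_0)\times I)$, this map is compact by the Aubin--Lions lemma \cite{Simon} and continuous by uniqueness for the linear problem. Schauder's theorem yields a solution of \eqref{reg}.

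\emph{Step 2: uniform bounds.} The source terms in \eqref{reg} are bounded by $C(|a|+|b|)$. The weak maximum principle and Gronwall's lemma give $|a|+|b|\le CS$. For small $S$, the truncations at $\pm\epsilon_0$ are therefore inactive, and
\[
\rho\,u_t=\big(m(u_++\delta)a_x\big)_x+gu_+.
\]
Define $\Phi$ by $\Phi''(s)=1/(s_++\delta)$ and $\Phi(1)=\Phi'(1)=0$. Then $\Phi(s)\ge s_-^2/(2\delta)$ for all $s$, and $\Phi(s)+|s\Phi'(s)|\le C$ on $[0,1]$. From \eqref{chain} and the ODE differentiated in $x$ we obtain
\begin{align*}
\ddt\int_I\rho\,\Phi(u)+\int_Im\,u_x(u_x+b_x)&\le C\int_I\Phi(u)+C|I|,\\
\ddt\|b_x\|^2&\le C\|b_x\|^2+C\|u_x\|^2.
\end{align*}
Add a small multiple of the second inequality to the first. Young's inequality and Gronwall's lemma give the integral bound in \eqref{bounds}, as well as $\sup_t\|u_-\|^2\le C\delta(|I|+\|b_0'\|^2)$.

\emph{Step 3: compactness.} The function $1/\rho$ is bounded in $L^\infty(0,T_0;H^1(I))$, so $u_t$ is bounded in $L^2(0,T_0;H^1(I)')$. Along a sequence $\delta\to0$, the Aubin--Lions and Arzel\`a--Ascoli theorems show that $u$ converges in $L^2((0,T_0)\times I)$ and in $C([0,T_0];H^1(I)')$, and that $b$ converges uniformly. The derivatives $u_x$ and $b_x$ converge weakly in $L^2$, and the limit of $u$ is nonnegative. These convergences suffice to pass to the limit in the ODE and in the identity
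\[
\ddt\int_I\rho u\varphi+\int_Im(u_++\delta)a_x\varphi_x=\int_I(gu_++\dot\rho u)\varphi,\qquad\varphi\in H^1(I).
\]
The limit is a solution satisfying \eqref{bounds}. The same argument with $\delta=0$ proves the compactness assertion. \qed

\end{document}
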